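# ARBITRARY TEMPERATURE AND CONCENTRATION DEPENDENCE OF DIFFUSE SCATTERING PEAKS IN DISORDERED ALLOYS

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

The peaks of diffuse scattering from a disordered alloy can move, split and merge while the interatomic interactions remain fixed. Their fine structure changes with temperature in Cu₃Au¹ and with concentration in Pt–V.² The Krivoglaz-Clapp-Moss approximation³ and the spherical model cannot describe this, since both place the peaks at the minima of the Fourier-transformed interaction. Tsatskis⁴˒⁵ traced these effects to the wavevector dependence of the self-energy in the exact Dyson expression for the intensity. He obtained three anomalies: a temperature-dependent splitting, the coalescence of split peaks on cooling, and the "thermal" splitting of a single peak, the last two with bifurcation exponent 1/2.

That analysis rests on assumptions about the self-energy or on truncated series for it. Coalescence is also known from an exactly solvable chain⁶ and from cluster-variation calculations in two dimensions,⁷ and temperature-dependent splitting from simulations.⁸ Monotonicity of the splitting has been used as a working assumption.⁹ For the poles of correlation functions, analyticity was later shown to give the exponent 1/2 generically and other rational values exceptionally.¹⁰ These works leave open which behaviors a fixed pair interaction can actually produce.

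The aim of this paper is to answer that question. We prove that the top of the intensity landscape, as a function of wavevector, temperature and concentration together, is restricted only by symmetry. Up to a scale factor and a flat background, any smooth function is approximated, with its derivatives, by one finite-range pair interaction. The only exception is a set of wavevectors of arbitrarily small measure, on which the intensity may be lower. In particular, the absolute maximum can follow any continuous path in the Brillouin zone. On the FCC lattice it can split and coalesce at any prescribed finite list of temperatures. No uncontrolled approximation is made. The interactions used are weak and of long range, and the contrast is small, so they are not proposed as models of particular alloys.

Two mathematical results are close in spirit. Koralov¹¹ constructed a pair potential with prescribed weak correlations at one temperature and one small density. Kucherenko and Quas¹² prescribed the pressure as a function of temperature, using general many-body potentials. Here a single pair potential must serve a whole region of the phase diagram.

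The first two sections below fix notation and collect facts about the diagram expansion. The third states the main result and the fourth proves it. The last section applies it to the anomalies and shows that the exceptional set and the small contrast are unavoidable for weak interactions.

## LIST OF ABBREVIATIONS

FCC: face-centered cubic
KCM: Krivoglaz-Clapp-Moss (approximation)
PCF: pair correlation function

## DESCRIPTION OF THE ALLOY

Let $\Lambda\subset\mathbb R^d$ be a Bravais lattice and $P$ a finite group of its orthogonal symmetries containing the inversion, for example the full point group. The Brillouin zone $\mathbb B$ is regarded as a torus of measure 1. For $k\in\mathbb B$, $|k|$ is the distance to the nearest Bragg position. A hat denotes the lattice Fourier transform.

The ordering potential $V_r$ is real, $P$-invariant, and independent of temperature and concentration. With spins $s_i=\pm1$ and $\beta=1/T$, the Gibbs weight is

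$$\exp\Big(\tfrac12\sum_{i,i'}K_{i-i'}s_is_{i'}+h\sum_i s_i\Big),\qquad K=-\tfrac12\beta V. \tag{1}$$

The on-site value $K_0$ has no effect, so it may be nonzero. The field is adjusted to give $\langle s_i\rangle=m=2c-1$. Put $u=1-m^2$ and let $G_r=\langle s_0s_r\rangle-m^2$ be the PCF. The intensity in Laue units is⁴

$$\alpha(k,T,c)=\frac{\hat G(k)}{u}=\frac1{c(1-c)\,[-\tilde\Sigma(k)+2\beta\hat V(k)]}, \tag{2}$$

where $\tilde\Sigma$ is the self-energy.

We fix a rectangle

$$\mathcal R=[T_1,T_2]\times[c_1,1-c_1],\qquad 0<T_1<T_2<\infty,\quad 0<c_1<\tfrac12 .$$

A function on $\mathbb B\times\mathcal R$ is *symmetric* if it is invariant under $P$ and under $c\to1-c$, as $\alpha$ is. The norm $\|\cdot\|_p$ is the largest absolute value of its derivatives of order at most $p$ in all variables.

## DIAGRAM EXPANSION AT FIXED CONCENTRATION

The first two lemmas are standard in substance.¹³˒¹⁴ We derive the forms needed later.

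### Convergence

Let $\omega\ge1$ be an even function on $\Lambda$ with $\omega(0)=1$ and $\omega(r+r')\le\omega(r)\omega(r')$. Write $\|K\|_\omega=\sum_r\omega(r)|K_r|$.

**Lemma 1.** *There are $K_*>0$, $C$, and a complex neighborhood of the interval $|m|\le1-2c_1$, all independent of $\omega$, with the following property. For $\|K\|_\omega<K_*$ and $m$ in this neighborhood, $G$ extends holomorphically in $(K,m)$, and $\|G\|_\omega\le C$. For real $K$ in this ball the Gibbs state is unique at every real field.*

*Proof.* Take a finite volume and site-dependent fields with $|\mathrm{Im}\,h_i|\le\pi/3$. The single-site measures $e^{h_is_i}/(2\cosh h_i)$ then have total variation at most 2. Write each pair factor as $1+(e^{K_{i-i'}s_is_{i'}}-1)$ and collect connected components. This gives a gas of disjoint polymers $S$, $|S|\ge2$, with activities $\zeta(S)$. The tree-graph inequality gives

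$$|\zeta(S)|\le\big(2e^{\|K\|_\omega/2}\big)^{|S|}\sum_{\text{trees on }S}\ \prod_{ii'}\big(e^{|K_{i-i'}|}-1\big).$$

The quantity $\omega(S)=\max_{i,i'\in S}\omega(i-i')$ is at most the product of $\omega$ over the lines of any such tree. Put $\bar\zeta(S)=\omega(S)e^{|S|}\sup_h|\zeta(S)|$. For small $\|K\|_\omega$, Cayley's formula yields

$$\sup_i\sum_{S\ni i}\bar\zeta(S)e^{|S|}\le C\|K\|_\omega\le1. \tag{3}$$

We use the cluster-expansion theorem:¹³ if the left side of (3) is at most 1, it bounds the absolute sum of the clusters containing any given site in the logarithm of the partition function with activities $\bar\zeta$.

A cluster containing $0$ has at most $\prod e^{|S|}$ sites $r$, and each satisfies $\omega(r)\le\prod\omega(S)$. Cauchy's estimate in $h_0$ and $h_r$ therefore gives convergent infinite-volume series for uniform $h$ with $|\mathrm{Im}\,h|\le\pi/4$. They satisfy $\langle s_0\rangle=\tanh h+O(\|K\|_\omega)$ and $\|G\|_\omega\le C$. Rouché's theorem now solves $\langle s_0\rangle=m$ holomorphically for $h$. Uniqueness follows from Dobrushin's condition¹³ $\sum_r|K_r|<1$. ∎

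For a finite-range $K$ with $\sum_r|K_r|<K_*$, the choice $\omega=e^{\eta|r|}$ with small $\eta$ shows that correlations decay exponentially.

### Diagrams and their weights

A *diagram* $g$ is a connected multigraph, loops allowed, with two roots, which may coincide. Its value $I_g(r)$ is the product of $K$ over its lines, summed over the positions of the other vertices, with the roots at $0$ and $r$. The degree of a vertex counts its line ends and one external leg for each root located there. The single-spin cumulants are

$$u_1=m,\qquad u_{n+1}=u\,\frac{du_n}{dm}.$$

**Lemma 2.** *The Taylor term of $G$ of degree $n$ in $K$ is a finite sum $\sum_gw_g(m)I_g$ over diagrams with $n$ lines. The weights are analytic and even in $m$. If every line of $g$ lies on a self-avoiding path between distinct roots, then $w_g$ is a positive constant times $\prod_vu_{\deg v}$. A single line joining the roots has weight $u^2$.*

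*Proof.* At fixed $h$, the term is a sum of joint cumulants of $s_0$, $s_r$ and $n$ spin pairs in the product measure. The Leonov-Shiryaev formula¹⁴ writes each as a sum over connected partitions of the $2n+2$ spins. A block contributes a single-spin cumulant if its sites coincide, and zero otherwise. The blocks are the vertices, and the weights are as stated, with $\tanh h$ in place of $m$.

The magnetization has the same expansion with one root. Solving it for $h$ order by order and substituting multiplies the diagrams by one-rooted diagrams, each with at least one line. By translation invariance these factors can be drawn attached to a root. Their lines lie on no self-avoiding path between the roots, so the weights named in the lemma are unchanged. Since $G$ is even in $m$, every weight may be replaced by its even part. ∎

The lines leaving a vertex set that contains exactly one root form a *cut*. By momentum conservation, $\hat I_g$ is supported in the sum of the supports of the transforms of the lines in any cut. If a cut is a single line, its transform is a factor of $\hat I_g$.

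### A complete family of diagrams

A *circuit* is a diagram whose roots are joined by two branches in parallel. The first branch is a chain of one or more lines. The second is either a bundle of $b\ge1$ parallel lines, or one line in series with a double line.

Put $\kappa_n=u_n/u^{n/2}$. A circuit with $e$ lines has $\prod_v u_{\deg v}=u^{e+1}Q(m)$, where

$$Q=\kappa_{b+2}^2\quad(e\ge b+1)\qquad\text{or}\qquad Q=\kappa_3^2\kappa_4\quad(e\ge4),$$

respectively. For $x\in\Lambda\setminus\{0\}$ let $Y_x(k)=\sum_{x'\in Px}\cos(k\cdot x')$.

**Lemma 3.** *The functions $Y_x(k)(\beta u)^eQ(m)$, together with the smooth symmetric functions independent of $k$, span a space $\mathcal V$ that is dense among the smooth symmetric functions in every norm $\|\cdot\|_p$.*

*Proof.* By induction, $u_n/u$ is a polynomial in $m$ of degree $n-2$ and definite parity, equal to $(-2)^{n-2}$ at $m=1$. Hence $\kappa_{b+2}^2=(u_{b+2}/u)^2/u^b$ is a polynomial in $1/u$ of degree exactly $b$. Moreover $\kappa_3^2=4/u-4$ and $\kappa_4=4/u-6$, so

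$$\kappa_4^2-\kappa_3^2\kappa_4+2\kappa_3^2=4 .$$

Thus $\mathcal V$ contains $Y_x(\beta u)^eu^{-n}$ whenever $n\ge0$ and $e\ge\max(n+1,4)$.

By the theorems of Fourier and Weierstrass, it suffices to approximate the products $Y_x\beta^au^{a'}=Y_x(\beta u)^a(1/u)^{a-a'}$. Both $\beta u$ and $1/u$ range over compact subintervals of $(0,\infty)$. The last factor can therefore be approximated in $C^p$ by a polynomial in $1/u$. The factor $(\beta u)^a$ can then be approximated by a polynomial in $\beta u$ divisible by any prescribed power. ∎

## ATTAINABLE FORMS OF THE DIFFUSE INTENSITY

Call a closed set $Z\subset\mathbb B\setminus\{0\}$ *admissible* if $MZ\subset Z$ for infinitely many positive integers $M$. The empty set is admissible, as is any finite set of rational wavevectors other than Bragg positions. On the FCC lattice, so is the union of the $(h10)$ line and its symmetry equivalents (take $M$ odd).

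**Theorem.** *Let $f(k,T,c)$ be any smooth symmetric function on $\mathbb B\times\mathcal R$. Let $Z$ be admissible, $p\ge0$ an integer and $\varepsilon>0$. There is a $P$-invariant finite-range pair potential $V$ with $\sum_r|V_r|<\varepsilon$ such that, throughout $\mathcal R$, the Gibbs state is unique, correlations decay exponentially, and*

$$\alpha(k,T,c)=a(T,c)+\lambda\,\big[F(k,T,c)-D(k,T,c)\big]. \tag{4}$$

*Here $\lambda>0$ is a constant, the functions $a,F,D$ are smooth and symmetric, and:*

1. *$\|F-f\|_p<\varepsilon$.*
2. *$D\ge0$, and $D=0$ for $k$ outside a closed set $E$. This set is independent of $T$ and $c$, has measure less than $\varepsilon$, and is disjoint from $Z$.*
3. *At any finite set of points of $\mathbb B\times\mathcal R$ given in advance, $F$ and $f$ have the same derivatives of all orders from $0$ to $p$.*

The sign of $D$ is essential. It ensures that the exceptional set cannot contain a peak higher than the maximum of $F$.

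## CONSTRUCTION OF THE INTERACTION

The idea is to make chosen circuits the leading diagrams that depend on $k$ outside a small set, and to depress the intensity on that set by a repulsive term. We work first on a lattice of higher dimension. We then return to $\Lambda$ through widely separated length scales, a device familiar from lacunary Fourier series.

By Lemma 3, approximate $f$ within $\varepsilon/3$ by

$$f_0=a_0(T,c)+\sum_t\gamma_t\,Y_{x_t}(k)\,(\beta u)^{e_t}Q_t(m). \tag{5}$$

Here $t$ runs over a finite nonempty list of circuits, with $e_t$ lines each. The $\gamma_t$ are real and $x_t\ne0$.

### The auxiliary lattice

A *route* is a self-avoiding path between the roots of a circuit. Every line lies on some route. Every line and every interior vertex is also avoided by some route. A *selection* $j$ is a choice of one route in each circuit. We write $\ell\in j$ if the line $\ell$ lies on a chosen route.

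The auxiliary lattice is $\Lambda^{1+\nu}$, with points $(x,y,z)$. It has one coordinate $y_j\in\Lambda$ for each selection $j$, and one coordinate $z_v\in\Lambda$ for each interior vertex $v$ of each circuit. The wavevector is $\tilde k=(k,q,\theta)$, and $P$ acts on all coordinates simultaneously.

Place the first root of circuit $t$ at the origin, the second at $x=x_t$, and each interior vertex $v$ at $z_v=x_t$. All unspecified coordinates are zero. Let $\Delta_\ell$ be the vector along the line $\ell$, oriented as its routes run from the first root to the second.

Set

$$\sigma=3\prod_te_t,\qquad N=\sigma+\nu p .$$

Choose $\rho>0$ so small that a ball of radius $N^2\rho$ about $0$ lies inside the zone, misses $Z$, and has measure less than $\varepsilon/\nu$. For $1\le n<N$, take smooth radial functions $0\le\phi_n\le1$ with

$$\phi_n(q)=1\ \text{ for }|q|\le(n^2-\tfrac12)\rho,\qquad\phi_n(q)=0\ \text{ for }|q|\ge n^2\rho .$$

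The only remaining small parameter is $\delta=1/M$, where $M\to\infty$ through integers with $MZ\subset Z$. All implied constants below are independent of $M$.

We use two kinds of interaction. Each line $\ell$ of circuit $t$ supplies a *circuit line*

$$\hat A_\ell=\eta_\ell\,\delta^{\sigma/e_t}\sum_{\Delta\in P\Delta_\ell}\cos(\tilde k\cdot\Delta)\prod_{j:\ \ell\notin j}\phi_1(q_j), \tag{6}$$

with real constants $\eta_\ell$ to be chosen. Each selection supplies *barrier lines*

$$\hat A_{j,n}=\delta^{n+1}\phi_n(q_j),\qquad1\le n<N. \tag{7}$$

Let $A$ be the sum of all these functions. It is $P$-invariant and decreases faster than any power of the distance.

Put $K=-\beta A$ in the diagrams of Lemma 2 and expand, so that each line carries one of the labels (6), (7). The *order* of a line or diagram is its power of $\delta$. The *grade* of $A_{j,n}$ is $n$, and that of a circuit line is 1. The order of a line exceeds its grade by at least 1, and by at least 2 for a circuit line. For now we consider only the finitely many diagrams of order at most $N$.

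Call a line *$j$-free* if it is a circuit line $\ell\in j$ or a barrier line of another selection. Such a line does not change $y_j$. Any other line, of grade $n$, has its transform bounded by a multiple of $\phi_n(q_j)$.

A diagram is *open* if, for every $j$, its roots coincide or are joined by a path of $j$-free lines. Otherwise it is *blocked*.

### Blocked diagrams lower the intensity

A single barrier line joining the roots is blocked. It contributes $-\beta u\,\delta^{n+1}\phi_n(q_j)$ to $\alpha$.

Consider any other blocked diagram, and choose $j$ for which there is no $j$-free path. The vertices reachable from the first root by $j$-free lines define a cut containing no $j$-free line. Let $n$ be the total grade of this cut.

If the cut is one line, its transform is a factor of the diagram. Either it is a circuit line or the diagram has further lines. In both cases the diagram is $O(\delta^{n+2})\phi_n(q_j)$.

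If the cut has two or more lines, of grades $n_i$, the order is at least $n+2$. In particular $n<N$. Momentum conservation confines the diagram to

$$|q_j|\le\rho\sum_in_i^2\le(n^2-2)\rho,$$

where $\phi_n=1$. Again the diagram is $O(\delta^{n+2})\phi_n(q_j)$.

The total contribution of blocked diagrams to $\alpha$ is therefore

$$-\beta u\,[1+O(\delta)]\sum_{j,n}\delta^{n+1}\phi_n(q_j). \tag{8}$$

For small $\delta$ it is nonpositive. It vanishes unless $|q_j|\le N^2\rho$ for some $j$.

### Open diagrams reproduce the target

Consider a placement of the vertices of an open diagram that gives a nonzero product. Let $(x,y,z)$ be the vector between its roots.

The $j$-free path shows that $y_j=0$, for every $j$. Given $v$, choose a selection avoiding $v$. No line free for this selection changes $z_v$, so $z_v=0$ as well. Open diagrams thus depend on $k$ only. Each is a power of $\delta$ times a fixed trigonometric polynomial. The terms with $x=0$ are independent of the wavevector, and we assign them to $a(T,c)$.

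Suppose $x\ne0$. Fix $j$ and follow a self-avoiding $j$-free path between the roots. Barrier lines change neither $x$ nor $z$. A step along a line labelled $\ell$, from circuit $t$, changes $(x,z)$ by $\Delta_\ell$ with $x_t$ replaced by some vector of $Px_t$. Let $\bar x_\ell$ be the sum of these vectors over all steps labelled $\ell$.

If $\ell$ enters and $\ell'$ leaves an interior vertex $v$ of a selected route, then

$$0=z_v=\bar x_\ell-\bar x_{\ell'} .$$

Hence $\bar x_\ell$ has a common value $\bar x_t$ along the selected route of circuit $t$. Only the last line of a route changes $x$, so $x=\sum_t\bar x_t$. Some $\bar x_t$ is nonzero, and the path then contains every label of the selected route of that circuit.

It follows that **the diagram contains all the labels of at least one circuit.** Otherwise each circuit would have a missing label, and a selection passing through these labels would contradict the preceding paragraph. The order is therefore at least $e_t\cdot\sigma/e_t=\sigma$. Equality holds only if the diagram consists of the lines of one circuit $t$, each used once.

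In the case of equality, the labels of each route of $t$ form a path between the roots, and every step carries the same vector $x\in Px_t$. At an interior vertex of this path $z\ne0$, because a nonempty proper subset of the lines of a route contains exactly one of some two consecutive lines. The nonzero components of $z$ belong to the branch of that route. Paths from different branches therefore meet only at the roots.

In a branch with a double line, the two routes share the single line and hence also its interior endpoint. The diagram is thus the circuit itself, up to reordering of the elements in series. Conversely, all such diagrams are open. By Lemma 2 their weights are positive multiples of $u^{e_t+1}Q_t$.

For each such diagram, summation over the $(x,z)$ coordinates gives $Y_{x_t}(k)$. Summation over the $y_j$ coordinates gives a constant, which we may evaluate at $q_j=0$. It is an integral over loop momenta of a product of functions $\phi_1$. The integrand is nonnegative and equals 1 near zero, so the constant is positive.

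The nonconstant part of the open diagrams is consequently

$$\delta^\sigma\sum_t(-1)^{e_t}C_t\Big(\prod_{\ell\text{ in }t}\eta_\ell\Big)Y_{x_t}(k)(\beta u)^{e_t}Q_t(m)+O(\delta^{\sigma+1}) \tag{9}$$

in the norm $\|\cdot\|_p$. The $C_t$ are positive and independent of $\delta$ and of the $\eta_\ell$. In each circuit set one $\eta_\ell$ equal to $(-1)^{e_t}\gamma_t/C_t$ and the others equal to 1. Then (9) becomes $\delta^\sigma(f_0-a_0)+O(\delta^{\sigma+1})$.

### Return to the physical lattice

Number the auxiliary coordinates $r_0=x,r_1,\dots,r_\nu$ and define

$$\pi(r_0,\dots,r_\nu)=\sum_{i=0}^\nu M^ir_i,\qquad V_r=2\sum_{\pi(\tilde r)=r}A_{\tilde r}. \tag{10}$$

Thus $\hat V(k)=2\hat A(k,Mk,\dots,M^\nu k)$.

A physical diagram is a sum over auxiliary line vectors whose total around each cycle lies in the kernel of $\pi$. The terms in which all these totals vanish give the auxiliary diagram at $\tilde k=(k,Mk,\dots,M^\nu k)$. A nonzero vector in the kernel has length at least a constant times $M$. Each remaining term therefore contains a line of length at least a constant times $M$. By rapid decrease, their sum is smaller than every power of $\delta$, also after $p$ differentiations.

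Next we bound the omitted diagrams. Take $\omega(r)=(1+|r|/M^\nu)^p$. The $\omega$-norm of a projected line of order $n$ is $O(\delta^n)$, and in particular $\|V\|_\omega=O(\delta^2)$. By Lemma 1, the Taylor remainder of $G$ after degree $N$ is $O(\delta^{N+1})$ in this norm.

The same bound holds for the finitely many diagrams with at most $N$ lines and order above $N$. Indeed, summation along a spanning tree bounds the norm of a diagram by the product of the norms of its lines.

Derivatives in $k$ up to order $p$ cost at most a factor $CM^{\nu p}$. Derivatives in $T$ and $c$ are controlled by Cauchy's estimate. All omitted terms together are therefore

$$O(\delta^{N+1-\nu p})=O(\delta^{\sigma+1})$$

in the norm $\|\cdot\|_p$.

Finally, delete $V_0$ and cut $V$ off outside a large ball. By Lemma 1, the radius can be chosen so that $\alpha$ changes by at most $\delta^{\sigma+1}$ in the same norm. For large $M$ we have $\sum_r|V_r|<\varepsilon$, a unique Gibbs state, and exponential decay.

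Set $\lambda=\delta^\sigma$. Let $-\lambda D$ be the sum (8) evaluated at $(k,Mk,\dots,M^\nu k)$. Let $a$ be the constant part of the open diagrams, including the diagram without lines, minus $\lambda a_0$. Equation (4) now defines a smooth symmetric $F$, and

$$\|F-f_0\|_p=O(\delta). \tag{11}$$

This proves statement 1.

The function $D$ is nonnegative and vanishes outside

$$E=\bigcup_{i=1}^\nu\{k:\ |M^ik|\le N^2\rho\}.$$

Multiplication by a positive integer preserves the measure on $\mathbb B$, so $E$ has measure less than $\varepsilon$. If $k\in Z$, then every $M^ik$ lies in $Z$, so $k\notin E$. This proves statement 2.

### Exact matching of derivatives

Let $\mathcal J$ assign to a smooth symmetric function the finite list of derivatives in statement 3. Its range is finite-dimensional. Since $\mathcal V$ is dense, $\mathcal J$ has a linear right inverse $L$ on this range with values in $\mathcal V$. We may thus choose the approximation (5) so that $\mathcal Jf_0=\mathcal Jf$.

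Carry out the construction for $f_0+L\xi$, with $\xi$ in a closed ball on which $\|L\xi\|_p\le\varepsilon/3$. Use the same circuits, the same $M$ and the same cutoff for all $\xi$. The constants $\eta_\ell$ are affine in $\xi$. Hence all estimates are uniform, and the resulting $F_\xi$ is continuous in $\xi$.

By (11), for large $M$ the map

$$\xi\mapsto-\mathcal J(F_\xi-f_0-L\xi)$$

takes the ball into itself. Brouwer's theorem gives a fixed point, at which $\mathcal JF_\xi=\mathcal Jf$. Statements 1 and 2 hold there as well, and the theorem is proved. ∎

Before the cutoff, $\hat V$ is constant outside $E$, since each of (6) and (7) contains a factor $\phi_n$. In terms of Eq. (2), the prescribed landscape is therefore produced by the self-energy. The KCM approximation sees only a plateau there.

## ANOMALIES ALLOWED BY PAIR INTERACTIONS

### Arbitrary motion of the main peak

**Corollary 1.** *Let $k_*:\mathcal R\to\mathbb B$ be continuous and invariant under $c\to1-c$, and let $\eta>0$. There is a $P$-invariant finite-range pair potential for which the alloy is disordered throughout $\mathcal R$, and every absolute maximum of $\alpha(\cdot,T,c)$ lies within $\eta$ of the star $Pk_*(T,c)$.*

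*Proof.* Take a smooth symmetric $f$ within $\eta/16$ of $-\mathrm{dist}(k,Pk_*)$. Choose $\varepsilon$ smaller than both $\eta/16$ and the measure of a ball of radius $\eta/2$. The ball of this radius about $k_*$ contains a point outside $E$, and there $F-D>-5\eta/8$. At distance $\eta$ or more from the star, $F-D\le F<-7\eta/8$. ∎

The main peak can thus reverse its motion any finite number of times, or pass from the ordering to the clustering position and back, with no phase transition.

### Repeated splitting and coalescence

Consider the FCC lattice with full cubic symmetry, and measure wavevectors in the usual reciprocal-lattice units.

**Corollary 2.** *Let $\psi(T,c)$ be smooth and symmetric, with $|\psi|\le1/16$. Fix $p$, $\varepsilon$ and finitely many points of $\mathcal R$. There are a cubic finite-range pair potential, disordered throughout $\mathcal R$, and a function $\tilde\psi$ with the following properties. It satisfies $\|\tilde\psi-\psi\|_p<\varepsilon$ and has the same derivatives as $\psi$ up to order $p$ at the given points. Up to symmetry, the absolute maxima of $\alpha$ are exactly:*

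- *the point $(110)$, where $\tilde\psi\le0$;*
- *the four points $(1\pm q_*,1,0)$ and $(1,1\pm q_*,0)$, with $|q_*^2/\tilde\psi-1|<\varepsilon$, where $\tilde\psi>0$.*

*Proof.* Let $\tau_1,\tau_2,\tau_3$ be the squares of the components of $k-(110)$. On the cube $\tau_i\le1/9$, put

$$f=-\tau_3-(\tau_1+\tau_2-\psi)^2-\tau_1\tau_2 .$$

On the boundary of the cube, $f$ lies below its maximum by a fixed margin. Copy $f$ to the equivalent cubes, and extend it smoothly and symmetrically, keeping a margin outside them. Apply the theorem with $p+4$ derivatives and a small tolerance $\varepsilon'$. Take $Z$ to be the $(h10)$ lines, and match derivatives at $k=(110)$ over the given points.

By mirror symmetry, $F$ is a function of the $\tau_i$ on the cube. On even functions, one derivative in $\tau_i$ is controlled by two derivatives in $k_i$. Hence $F-f$ is $O(\varepsilon')$ in $C^2$ as a function of $\tau$.

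The absolute maxima of $F$ lie near those of $f$, so they have $\tau_1+\tau_2<1/9$. Since $\partial F/\partial\tau_3<0$, they have $\tau_3=0$. Along the segments $\tau_1+\tau_2=\mathrm{const}$, $F$ is strictly convex, so the maxima lie on the axes. On the $\tau_1$ axis,

$$\frac{\partial^2F}{\partial\tau_1^2}=-2+O(\varepsilon').$$

Define $\tilde\psi=\frac12\,\partial F/\partial\tau_1$ at $\tau=0$. It has the stated closeness and matching properties. The maximum on this axis is at $\tau_1=0$ if $\tilde\psi\le0$, and at $\tau_1=\tilde\psi\,[1+O(\varepsilon')]$ otherwise. The $\tau_2$ axis is equivalent.

All these points belong to $Z$, where $D=0$. Since $D\ge0$ everywhere, they are exactly the absolute maxima of $\alpha$. ∎

Now fix a concentration, which may be $1/2$. Choose distinct temperatures $T^{(1)},\dots,T^{(n)}$ in $(T_1,T_2)$ and odd positive integers $b_i$. Take

$$\psi=\mathrm{const}\cdot\prod_i\big(T-T^{(i)}\big)^{b_i},$$

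and match derivatives up to order $p\ge\max b_i$ at the zeros. By Taylor's theorem, $\tilde\psi/\psi=1+O(\varepsilon)$ at this concentration. The peak therefore splits and coalesces alternately at exactly the chosen temperatures. On the split side of each,

$$q_*\sim\mathrm{const}\cdot|T-T^{(i)}|^{b_i/2}. \tag{12}$$

The case $n=1$, $b_1=1$, with the two signs of the constant, proves that coalescence and thermal splitting both occur in three-dimensional cubic alloys. Larger $n$ gives re-entrant fine structure. Larger $b_i$ shows that the exponent 1/2, which presupposes a simple zero of the curvature,⁴ can be replaced by $3/2,5/2,\dots$ through a suitable choice of the interaction.

Letting $\psi$ depend on concentration gives composition-driven splitting. More generally, the boundary between the split and unsplit regions can approximate any regular symmetric level curve in the $(T,c)$ plane.

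### Limits of the result

For weak interactions, neither the term $D$ nor the smallness of the contrast can be removed. Write $\mu=\sum_r|V_r|$.

First, suppose that for some $f$ and $p>d$ the theorem held with $D=0$ for every $\varepsilon$. Let $\|\cdot\|_*$ be the sum of the absolute values of the nonconstant Fourier coefficients in $k$. This is bounded by $C\|\cdot\|_p$. Lemmas 1 and 2 give, uniformly on $\mathcal R$,

$$\big\|\lambda F+\tfrac12\beta u\hat V\big\|_*=O(\mu^2).$$

Since $\|\hat V\|_*=\mu<\varepsilon$ and $\|F\|_*$ is bounded, $\mu/\lambda$ is bounded. Dividing by $\lambda$ and letting $\varepsilon\to0$, we obtain

$$f=a_0(T,c)+\beta u\,v(k)$$

for some function $v$. Without the exceptional set, only landscapes of this fixed KCM shape could be reached.

Second, fix $c$ and two wavevectors $k,k'$. By Lemma 1, $\alpha(k)-\alpha(k')$ is bounded and holomorphic in the disc $|\beta|<2K_*/\mu$. Suppose that $\mu\le K_*T_1$ and that the two intensities are equal at $n$ temperatures in $[T_1,T_2]$. Dividing out these zeros and using the maximum principle gives

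$$|\alpha(k)-\alpha(k')|\le C\left(\frac{\mu}{K_*T_1}\right)^{n}$$

throughout the interval. For weak interactions, many reversals thus force an exponentially small contrast. The theorem does not decide how much of this freedom survives at a contrast of order one, or with a fixed small number of coordination shells.
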